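\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cG{\mathcal G}
\def\cY{\mathcal Y}
\def\fH{\mathfrak H}
\def\fD{\mathfrak D}
\def\Gs{G_{\rm s}}
\def\Gr{G_{\rm r}}
\def\wD{\widetilde\Delta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Optimal homogenisation of periodic tubular structures across the magnetic phase transition}
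\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study magnetic Laplacians on metric graphs with a single small period $\e$. For the tube of Kiselev and Ryadovkin, whose lower spectral edge degenerates at a critical magnetic field, we obtain norm-resolvent asymptotics which are uniform over all values of the field. An explicit scalar ODE of fourth order gives the error $O(\e)$, and an explicit $2\times2$ system of second order gives $O(\e^2)$. Both rates are optimal. We then show that an arbitrary tubular graph admits an effective system of ODEs at a given energy if and only if this energy is not an eigenvalue. In that case the error $O(\e^2)$ is attained, locally uniformly in the energy and in the magnetic potential.
\end{abstract}

\maketitle

\section{Introduction}

A medium with a fine periodic microstructure can respond to waves in ways that none of its constituents does, and homogenisation theory seeks to capture this response by an operator with constant coefficients. For a uniformly elliptic operator $-{\rm div}(a(\cdot/\e)\nabla)$ the effective operator is read off the lowest band function near its minimum, and the two resolvents differ by $O(\e)$ in the operator norm \cite{BS}. The same mechanism works at non-degenerate internal edges of the spectrum, where the energy is of order $\e^{-2}$, see \cite{Birman,SK} and, for the asymptotic theory of this high-frequency regime, \cite{CKP}. Second-order resolvent estimates for a one-dimensional non-magnetic medium are given in \cite{CL}.

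These operator estimates concern band functions which are quadratic at the edge. Shterenberg showed that a magnetic potential can destroy this property \cite{Sh1}, and studied the resulting homogenisation problem \cite{Sh2}. Kiselev and Ryadovkin \cite{KR} found a quantum graph $\cG_1$, a ladder with doubled rungs, on which the degeneracy is produced by a constant field. As the strength $A$ of the potential passes a critical value $A_c$, the minimum of the band function becomes quartic and then splits in two. For $A=A_c+\delta$, their main result \cite[Theorem 9.1]{KR} approximates the resolvent near the lower edge, up to a unitary transform, by that of a fourth-order ODE, with the error
\begin{equation}\label{eq:KR}
O\bigl(\min\{\e^{1/2},\e/|\delta|\}\bigr)+O(|\delta|)\quad\text{if }\delta\le0,
\qquad O(\e^{1/2})\quad\text{if }0<\delta=O(\e^2).
\end{equation}
The normalisation of that theorem is discussed at the end of this paper. The bound \eqref{eq:KR} tends to zero only if $\delta$ does, and it barely enters the supercritical phase. In the remarks following it, the authors raise the question of an estimate joining the classical and the critical regimes. They also state that no scalar ODE can serve for larger $\delta>0$, and expect a matrix ODE to take its place. We are not aware of later progress on these questions.

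In the present paper we treat all values of $A$ at once. A scalar fourth-order operator of Swift--Hohenberg type turns out to be valid in both phases, and we determine the exact order of its error. The expected matrix operator exists as well. It is a one-dimensional Hamiltonian with spin--orbit coupling, and its error $O(\e^2)$ is the best that any system of ODEs of fixed size can achieve. We further show that this accuracy does not depend on the explicit solvability of $\cG_1$. It holds on every graph which is periodic along one axis, at every energy other than that of a flat band, with no assumption on the multiplicity or the degeneracy of the bands.

Our method is to match the poles of the fibre resolvent as a function of the \emph{quasimomentum}. A phase transition is a collision of such poles, and the sum of their principal parts stays under control during the collision. The tools for handling this sum come from the theory of operator pencils going back to Keldysh, see \cite{GLR}. In particular, the linear pencil built in Lemma \ref{lem:first} from two contour moments is a self-adjoint form of the one in Beyn's numerical method \cite{Beyn}. For the counting of Floquet solutions by their data on a cross-section, cf.\ \cite{EKW}. The splitting of the band minimum is familiar in physics from the Meissner--vortex transition in ladders \cite{OG}, and so is the analogy between ladders and spin--orbit coupled wires \cite{HP}. Effective Hamiltonians of high accuracy for smooth wave packets in tight-binding models are constructed in \cite{BCMQ}.

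Sections \ref{sec:prelim} and \ref{sec:fibre} fix the setting and reduce the problem to a bound which does not involve $\e$. Section \ref{sec:pencil} proves this bound for general graphs. Sections \ref{sec:model} and \ref{sec:band} prove it for $\cG_1$ with explicit coefficients. Lower bounds are obtained in Section \ref{sec:lower}. Section \ref{sec:hom} contains the main results, Theorems \ref{thm:model} and \ref{thm:general}, which can be summarised as follows. Here $D=-i\,d/dx$, and $\sigma_1,\sigma_3$ are the Pauli matrices.

\begin{theorem*}
Let $z_\e$ be the lower edge of the spectrum of the magnetic Laplacian $\Delta_\e(A/\e)$ on the $\e$-periodic tube $\cG_1^\e$. Let $0\le A\le\pi/2$; all other values reduce to these by symmetry. There are explicit continuous functions $\alpha,\beta,\chi,\tau_0,a,m$ of $A$ such that the operators
\[
\mathcal A_\e=\alpha D^2+\beta\e^2\Bigl(D^2-\frac{\tau_0^2}{\e^2}\Bigr)^2,\qquad
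\mathcal B_\e=\frac{2\beta}{\chi}\Bigl(D^2+\frac a\e\,\sigma_3D+\frac{\chi^{-1}-\tau_0^2-m\sigma_1}{\e^2}\Bigr)
\]
satisfy, with unitary operators $\Phi_\e,\widehat\Phi_\e$ which commute with the translation by one period,
\begin{align*}
\bigl\|(\Delta_\e(A/\e)-z_\e-z)^{-1}-\Phi_\e^*(\mathcal A_\e-z)^{-1}\Phi_\e\bigr\|&\le\frac{C\e^2}{\e+(A_c-A)_+},\\
\bigl\|(\Delta_\e(A/\e)-z_\e-z)^{-1}-\widehat\Phi_\e^*(\mathcal B_\e-z)^{-1}\widehat\Phi_\e\bigr\|&\le C\e^2 .
\end{align*}
The constant is independent of $A$, of $\e\in(0,1]$ and of $z$ in a compact subset of $\C\setminus\R$. For $A$ bounded away from zero both estimates are two-sided.

On an arbitrary tubular graph, an estimate of the second kind holds at the energy $\e^{-2}E$, for some system $\e^{-2}P(\e D)$, if and only if $E$ is not an eigenvalue of $\Delta(A)$. It is then locally uniform in $(A,E)$.
\end{theorem*}

\section{Preliminaries}\label{sec:prelim}

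\subsection{Tubular graphs}
A \textbf{tubular graph} is a connected metric graph $\cG$ with a free action $x\mapsto x+n$ of $\Z$ by automorphisms, such that the fundamental graph $\widetilde\cG=\cG/\Z$ has finitely many edges, all of finite length. The edges are oriented periodically. Periodic functions on $\cG$ are identified with functions on $\widetilde\cG$.

An \textbf{axial coordinate} is a Lipschitz function $h:\cG\to\R$ with $h(x+1)=h(x)+1$. Any two of them differ by a periodic function. If $h$ is linear on the edges, then each level set of $h$ which contains no vertex is finite, and we call it a cross-section. The \textbf{width} $\nu$ of $\cG$ is the least number of points in a cross-section.

\subsection{The operator and the approximation error}
Fix a periodic weight $b>0$ with $b,b^{-1}\in L^\infty$, and let $A\in L^\infty$ be real and periodic. The magnetic Laplacian $\Delta(A)$ with Kirchhoff conditions is the self-adjoint operator in $L^2(\cG)$ generated by the form $\int_\cG b^2|u'+iAu|^2$ on $H^1(\cG)$. Functions in $H^1$ are required to be continuous at the vertices. Let $T_\e$ be the unitary dilation, $(T_\e u)(\e x)=\e^{-1/2}u(x)$, on the graph or on the line. The Hamiltonian of the contracted graph $\cG^\e$ is $\Delta_\e(A/\e)=\e^{-2}T_\e\Delta(A)T_\e^*$.

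By a \textbf{symbol} of size $N$ we mean a polynomial $P$ in one variable with Hermitian $N\times N$ coefficients. The Fourier multiplier $P(D)$ is self-adjoint in $L^2(\R;\C^N)$. Given $E\in\R$ and a unitary $\Phi:L^2(\cG)\to L^2(\R;\C^N)$, put $\Phi_\e=T_\e\Phi T_\e^*$ and
\begin{equation}\label{eq:r}
\begin{split}
r_\e(P,\Phi)&=\bigl\|(\Delta_\e(A/\e)-\e^{-2}E-z)^{-1}-\Phi_\e^*(\e^{-2}P(\e D)-z)^{-1}\Phi_\e\bigr\|\\
&=\bigl\|g(\Delta(A)-E)-\Phi^*g(P(D))\Phi\bigr\|,\qquad g(\lambda):=\frac{\e^2}{\lambda-\e^2z}.
\end{split}
\end{equation}
We call $\Phi$ \textbf{equivariant} if it intertwines the unit translations of $\cG$ and of $\R$. The transform used in \cite{KR} has this property. Some such requirement is needed to give meaning to the order of an effective operator, since $D^2$ and $D^4$ are unitarily equivalent.

Throughout, $0<\e\le1$ and $z$ belongs to a fixed compact set $K\subset\C\setminus\R$. Positive constants $c,C$ may depend on $K$, but not on $\e$ or $z$. We write $X\asymp Y$ for $cY\le X\le CY$. For real $\lambda,\lambda'$ one has
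\begin{equation}\label{eq:g}
|g(\lambda)|\asymp\frac{\e^2}{|\lambda|+\e^2},\qquad
|g(\lambda)-g(\lambda')|\asymp\frac{\e^2|\lambda-\lambda'|}{(|\lambda|+\e^2)(|\lambda'|+\e^2)}.
\end{equation}

\begin{lemma}\label{lem:compare}
If $H_1,H_2$ are self-adjoint operators with bounded inverses, then
\[
\|g(H_1)-g(H_2)\|\le\e^2\frac{|z|^2}{(\im z)^2}\,\|H_1^{-1}-H_2^{-1}\|.
\]
\end{lemma}
\begin{proof}
Put $X_j=(1-\e^2zH_j^{-1})^{-1}$. The line $\{1-tz:t\in\R\}$ lies at distance $|\im z|/|z|$ from the origin, so $\|X_j\|\le|z|/|\im z|$. It remains to note that $g(H_1)-g(H_2)=\e^2X_1(H_1^{-1}-H_2^{-1})X_2$.
\end{proof}

\section{Fibre representation}\label{sec:fibre}

Let $\fH=L^2(\widetilde\cG)$ and $\fD=H^1(\widetilde\cG)$. Choose an axial coordinate $h$ and an interval $I=[\theta,\theta+2\pi)$. The Gelfand transform
\[
(Uf)(x,\tau)=(2\pi)^{-1/2}\sum_{n\in\Z}e^{-i\tau h(x+n)}f(x+n)
\]
is unitary from $L^2(\cG)$ onto $L^2(I;\fH)$, with inverse $f(x)=(2\pi)^{-1/2}\int_Ie^{i\tau h(x)}(Uf)(x,\tau)\,d\tau$. It turns $\Delta(A)$ into the direct integral of the operators $\wD(\tau)$ generated by the forms $\int_{\widetilde\cG}b^2|u'+i(A+\tau h')u|^2$ on $\fD$, cf.\ \cite[Section 3]{KR}. Their resolvents are compact and norm-continuous in $\tau$. A number $E$ is an eigenvalue of $\Delta(A)$ if and only if it is an eigenvalue of $\wD(\tau)$ for $\tau$ in a set of positive measure \cite[Theorem XIII.85]{RS}.

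On the line, the unitary map $u\mapsto(\hat u(\tau+2\pi n))_{n\in\Z}$ turns $P(D)$ into the direct integral over $I$ of
\[
\widetilde P(\tau)=\bigoplus_{n\in\Z}P(\tau+2\pi n)\quad\text{in }\ell^2(\Z;\C^N).
\]
In both representations the unit translation becomes multiplication by $e^{i\tau}$. An operator commuting with all scalar multiplications is decomposable \cite[Theorem XIII.84]{RS}. Hence $\Phi$ is equivariant precisely when $\Phi^*$ acts fibrewise by a measurable family of unitaries $W(\tau):\ell^2(\Z;\C^N)\to\fH$, and in that case
\begin{equation}\label{eq:fibre}
r_\e(P,\Phi)=\esssup_{\tau\in I}\bigl\|g(\wD(\tau)-E)-W(\tau)g(\widetilde P(\tau))W(\tau)^*\bigr\|.
\end{equation}

Let $J(\tau):\C^N\to\fH$, $\tau\in I$, be a measurable family of isometries. The Gram--Schmidt process extends it to a measurable family of unitaries $W(\tau)$ whose block with $n=0$ is $J(\tau)$. We denote the resulting equivariant unitary by $\Phi_J$. If $J$ does not depend on $\tau$ and has columns $\varphi_1,\dots,\varphi_N$, then the inversion formula shows that $\Phi_J^*$ is a classical two-scale ansatz:
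\begin{equation}\label{eq:twoscale}
(\Phi_J^*u)(x)=\sum_{j=1}^N\varphi_j(x)\,u_j(h(x))\qquad\text{whenever }\hat u=0\text{ outside }I.
\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose that the inverses below exist and that
\begin{equation}\label{eq:goal}
\begin{aligned}
\bigl\|(\wD(\tau)-E)^{-1}-J(\tau)P(\tau)^{-1}J(\tau)^*\bigr\|&\le C_0&&\text{for a.e. }\tau\in I,\\
\|P(\tau)^{-1}\|&\le C_0&&\text{for }\tau\in\R\setminus I.
\end{aligned}
\end{equation}
Then $r_\e(P,\Phi_J)\le2C_0\e^2|z|^2/(\im z)^2$.
\end{lemma}
\begin{proof}
The inverse of $W\widetilde PW^*$ differs from $JP^{-1}J^*$ by an operator of norm at most $C_0$. Now apply Lemma \ref{lem:compare} in \eqref{eq:fibre}.
\end{proof}

\section{The quasimomentum pencil}\label{sec:pencil}

In this section we establish \eqref{eq:goal} on a general tubular graph. Let $\fD^*\supset\fH$ be the antidual of $\fD$. For $\zeta\in\C$ define $L(\zeta)=L_0+\zeta L_1+\zeta^2L_2:\fD\to\fD^*$ by
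\[
\langle L(\zeta)u,v\rangle=\int_{\widetilde\cG}\Bigl(b^2\bigl(u'+i(A+\zeta h')u\bigr)\overline{\bigl(v'+i(A+\bar\zeta h')v\bigr)}-Eu\bar v\Bigr).
\]
Each $L(\zeta)$ is a compact perturbation of a fixed isomorphism. Moreover, $L(\zeta)^*=L(\bar\zeta)$ and $L(\zeta+2\pi)=e^{-2\pi ih}L(\zeta)e^{2\pi ih}$.

Fix a pair $(A_*,E_*)$ such that $E_*$ is not an eigenvalue of $\Delta(A_*)$. For this pair $L(\theta)$ is invertible at some real $\theta$, which we take as the left end of $I$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $G=L^{-1}$ is meromorphic in $\C$. Choose $\eta>0$ so that $G$ has no poles on the boundary of the rectangle
\[
\Omega=\{\zeta:\ \theta<\re\zeta<\theta+2\pi,\ |\im\zeta|<\eta\}.
\]
There is a ball $\mathcal U$ about $(A_*,E_*)$ in $L^\infty\times\R$ such that, on a fixed collar of $\partial\Omega$, the function $G$ is holomorphic, uniformly bounded and continuous with respect to $(A,E)\in\mathcal U$. For the rest of the section $(A,E)\in\mathcal U$, and the constants are uniform on $\mathcal U$.

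Write $G=\Gs+\Gr$, where $\Gs$ is the sum of the principal parts of $G$ at its poles in $\Omega$. The functions $\Gr$ and $\Gs$ are Cauchy integrals of $G$ over contours in the collar, lying outside and inside $\Omega$ respectively. Therefore, in the norm of operators from $\fD^*$ to $\fD$,
\begin{equation}\label{eq:cauchy}
\|\Gr(\tau)\|\le C\quad(\tau\in I),\qquad \|\Gs(\tau)\|\le\frac{C}{1+|\tau|}\quad(\tau\in\R\setminus I).
\end{equation}

Let $\cY$ be the space of rational $\fD$-valued functions $y$ which vanish at infinity, have poles only in $\Omega$, and are such that $Ly$ is a polynomial. It contains $\Gs(\cdot)f$ for every $f\in\fD^*$. If $y\in\cY$ and $y=u\zeta^{-1}+v\zeta^{-2}+O(\zeta^{-3})$ at infinity, then $Ly=(L_1+\zeta L_2)u+L_2v$, so that
\begin{equation}\label{eq:y}
y(\zeta)=G(\zeta)\bigl[(L_1+\zeta L_2)u+L_2v\bigr].
\end{equation}

\begin{lemma}\label{lem:dim}
The dimension $d$ of $\cY$ is at most $2\nu$, and it is constant on $\mathcal U$.
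\end{lemma}
\begin{proof}
For $y\in\cY$ and $x\in\cG$ set
\[
u_y(x)=\frac1{2\pi i}\oint_{\partial\Omega}e^{i\zeta h(x)}y(\zeta;x)\,d\zeta .
\]
Let $v\in H^1(\cG)$ have compact support. The form of $\Delta(A)-E$, evaluated on $e^{i\zeta h}y(\zeta)$ and $v$, equals $\langle L(\zeta)y(\zeta),\sum_n(e^{-i\bar\zeta h}v)(\cdot+n)\rangle$, which is entire in $\zeta$. Hence $u_y$ is a weak solution of $\Delta(A)u=Eu$. Its $H^1$ norm on the $n$th cell is $O(e^{\eta|n|})$.

The map $y\mapsto u_y$ is injective. Indeed, if $\zeta_j$ are the poles of $y$, then
\[
u_y(x+n)=\sum_je^{i\zeta_j(h(x)+n)}Q_{j,x}(h(x)+n),
\]
where the coefficients of the polynomial $Q_{j,x}$ are, up to non-zero factors, those of the principal part of $y(\cdot\,;x)$ at $\zeta_j$. The numbers $e^{i\zeta_j}$ are distinct, so this sequence vanishes only if all $Q_{j,x}$ do.

Suppose that $u_y$ and $b^2(u_y'+iAu_y)$, which are continuous inside the edges, vanish on a cross-section with $\nu$ points. Then the restrictions $u_\pm$ of $u_y$ to the two sides of the cross-section, extended by zero, are again weak solutions. We label them so that $\pm h$ is bounded below on the support of $u_\pm$. For $\mp\im\zeta>\eta$ the series $\sum_n(e^{-i\zeta h}u_\pm)(\cdot+n)$ converges in $\fD$ to an element of $\ker L(\zeta)$. It therefore vanishes on any horizontal line in this half-plane which contains no pole of $G$. On such a line it is, up to a constant, the Gelfand transform of $e^{h\im\zeta}u_\pm\in L^2(\cG)$. Thus $u_\pm=0$ and $y=0$, which proves $d\le2\nu$.

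For arbitrary $u,v\in\fD$, the sum of the principal parts in $\Omega$ of the right-hand side of \eqref{eq:y} belongs to $\cY$. Together with \eqref{eq:y}, this shows that
\[
\binom uv\mapsto\frac1{2\pi i}\oint_{\partial\Omega}\binom1\zeta G(\zeta)\bigl[(L_1+\zeta L_2)u+L_2v\bigr]\,d\zeta
\]
is a projection in $\fD\oplus\fD$ whose range is isomorphic to $\cY$. It is norm-continuous in $(A,E)$, so its rank is constant.
\end{proof}

Define $\Psi y=\lim_{\zeta\to\infty}\zeta y(\zeta)$ and $V=\Psi\cY$, so that $\dim V\le2\nu$. We give $V$ the inner product of $\fH$, identify it with $\C^N$ by means of an orthonormal basis, and let $J:V\to\fH$ be the inclusion. The space $\cY$ is invariant under the shift $y\mapsto\zeta y-\Psi y$. Consequently all the Laurent coefficients at infinity of $y\in\cY$ lie in $V$. In particular,
\[
\Gs(\zeta)=\sum_{j\ge0}M_j\zeta^{-j-1}\ \text{ for large }|\zeta|,\qquad M_j=\frac1{2\pi i}\oint_{\partial\Omega}\zeta^jG(\zeta)\,d\zeta,\qquad\ran M_j\subset V.
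\]
Since $\Omega$ is symmetric about $\R$, the $M_j$ are self-adjoint in $\fH$, and so they vanish on $V^\perp$. Their ranges on $\fH$ and on $\fD^*$ coincide, by density.

\begin{lemma}\label{lem:first}
After an arbitrarily small uniform perturbation of $h$, and after shrinking $\mathcal U$, the bounds \eqref{eq:goal} hold uniformly on $\mathcal U$ with $J$ independent of $\tau$ and a symbol $P$ of degree at most one and size at most $2\nu$.
\end{lemma}
\begin{proof}
If $d=0$, then $G=\Gr$, and we take $N=1$, $P=1$ and any constant isometry $J$. Let $d>0$.

We first make $\Psi$ injective at $(A_*,E_*)$. Replacing $h$ by $h+\rho$, with $\rho$ real, periodic and Lipschitz, replaces $L(\zeta)$ by $e^{-i\zeta\rho}L(\zeta)e^{i\zeta\rho}$. The poles are unchanged, and taking the principal parts of $e^{-i\zeta\rho}y$ maps the old space $\cY$ bijectively onto the new one. Under this bijection the new map $\Psi$ sends $y$ to the function $x\mapsto\ell_{x,\rho(x)}(y)$, where
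\[
\ell_{x,t}(y)=\frac1{2\pi i}\oint_{\partial\Omega}e^{-i\zeta t}y(\zeta;x)\,d\zeta .
\]
For any $t_0>0$ the functionals $\ell_{x,t}$, $x\in\widetilde\cG$, $|t|<t_0$, separate the points of $\cY$, because their $t$-derivatives at zero give all the Laurent coefficients of $y$ at infinity. Hence some $d$ of them, $\ell_{x_j,t_j}$, are linearly independent. By continuity in $x$ the points $x_j$ may be taken distinct. It now suffices to choose $\rho$ with $\rho(x_j)=t_j$ and $|\rho|<t_0$.

Assume that $\Psi$ is injective. The shift on $\cY$ then induces an operator $T$ on $V$, and $M_j=T^jM_0$. Taking adjoints, we get $\ran M_1\subset\ran M_0$. By \eqref{eq:y}, $V\subset\ran M_0+\ran M_1$. Thus $M_0$ is invertible on $V$ and has rank $d$. Conversely, if $M_0$ has rank at least $d$, then $\dim V=d$ and $\Psi$ is injective. As $M_0$ is continuous in $(A,E)$ and $d$ is constant, injectivity persists near $(A_*,E_*)$.

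For such $(A,E)$ we have $\Gs(\zeta)=(\zeta-T)^{-1}M_0$. In other words, $\Gs(\tau)=JP(\tau)^{-1}J^*$ in $\fH$, where
\begin{equation}\label{eq:Pfirst}
P(\tau)=\tau M_0^{-1}-M_0^{-1}M_1M_0^{-1}\quad\text{on }V.
\end{equation}
The coefficients of $P$ are Hermitian, and \eqref{eq:goal} follows from \eqref{eq:cauchy}.
\end{proof}

The operator with symbol \eqref{eq:Pfirst} is of Dirac type. At the lower edge of the spectrum one would prefer a non-negative operator, and this can also be arranged.

\begin{lemma}\label{lem:second}
Let $h$ be any axial coordinate. For those $(A,E)\in\mathcal U$ with $E=\inf\sigma(\Delta(A))$, the bounds \eqref{eq:goal} hold uniformly, with $J$ the inclusion of $V$ and a quadratic symbol $P$ which is non-negative on $\R$ and has a positive definite leading coefficient.
\end{lemma}
\begin{proof}
Here $L(\tau)\ge0$ for real $\tau$, and $G$ has a real pole in $\Omega$, so $V\ne\{0\}$. The rational function
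\[
Z(\zeta)=1-\Gs(\zeta)L(\zeta)=\Gr(\zeta)L(\zeta)
\]
has no poles and is $O(|\zeta|)$ at infinity. Hence it is a polynomial of degree at most one. Define the symbol $P$ by
\[
(P(\tau)v,v)=\langle L(\tau)v,v\rangle+\|Z(\tau)v\|_\fH^2,\qquad v\in V,\ \tau\in\R.
\]

Let $\tau\in I$ not be a pole, so that $L(\tau)$ is positive definite, and let $f\in\fH$. Expanding the square and minimising, we obtain
\[
\bigl((G-JP^{-1}J^*)f,f\bigr)=\min_{v\in V}\Bigl\{\langle L(Gf-v),Gf-v\rangle+\|Zv\|^2_\fH\Bigr\}\ge0 .
\]
Take $v=\Gs f$. Then $Gf-v=\Gr f$, and $Zv=(1-Z)\Gr f$ because $ZG=\Gr$. By \eqref{eq:cauchy} the minimum is at most $C\|f\|^2_\fH$. This is the first bound in \eqref{eq:goal}.

Let $\tau\notin I$. Since $L(\tau)\ge0$, we have $\|Lv\|_{\fD^*}^2\le C(1+|\tau|)^2\langle Lv,v\rangle$. The identity $v=Zv+\Gs Lv$ and \eqref{eq:cauchy} now give $\|v\|^2_\fH\le C(Pv,v)$, which is the second bound.

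The form of the leading coefficient of $P$ is at least $\int b^2|h'v|^2$. Suppose that this integral vanishes for $v=\Psi y$. Since $v'=0$ a.e.\ on the zero set of $v$, we have $h'v=h'v'=0$ a.e., whence $L_1v=L_2v=0$. The polynomial $\langle L(\zeta)y(\zeta),v\rangle=\langle L_0y(\zeta),v\rangle$ then vanishes at infinity, and so identically. Its Laurent coefficient at $\zeta^{-1}$ is $\langle L_0v,v\rangle=\langle L(\theta)v,v\rangle$. As $L(\theta)$ is positive definite, $v=0$.
\end{proof}

\section{The graph \texorpdfstring{$\cG_1$}{G1}}\label{sec:model}

The graph $\cG_1$ of \cite{KR} consists of two copies of $\R$, the rails, joined at every integer point by two rungs of unit length. The weight is $b=1$. The magnetic potential equals a constant $A$ on one rail, $-A$ on the other, and zero on the rungs. We take for $h$ the abscissa, which is constant on each rung, and we take $I=[-\pi,\pi)$. The width is $\nu=2$.

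Interchanging the rails replaces $A$ by $-A$. Multiplication by the function equal to $e^{\pm i\pi h}$ on the two rails and to $(-1)^n$ on the rungs at $n$ shifts both $A$ and $\tau$ by $\pi$. On the line this corresponds to replacing $P(\tau)$ by $P(\tau-\pi)$. We may therefore assume that $0\le A\le\pi/2$. Put $s=\sin A$.

Let $k\ge0$ and $k\notin\{\pi,2\pi,\dots\}$. A function solving the equation of $\wD(\tau)u=k^2u$ on the edges is determined by the vector $v\in\C^2$ of its values at the vertices. The Kirchhoff conditions read
\[
\begin{pmatrix}\cos(\tau+A)&1\\1&\cos(\tau-A)\end{pmatrix}v=2\cos k\;v,
\]
see \cite[Section 5]{KR}. The eigenvalues of this matrix are
\[
f_\pm(\tau)=\cos A\cos\tau\pm\sqrt{1+s^2\sin^2\tau}.
\]
They are distinct and satisfy $0\le f_+\le2$ and $f_-(\tau)=-f_+(\tau+\pi)$. On $\cG_1$ we always take for $E$ the lower edge of the spectrum:
\[
E=k_0^2,\qquad 2\cos k_0=\max f_+\ge1,\qquad 0\le k_0\le\pi/3 .
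\]
The lowest eigenvalue of $\wD(\tau)-E$ is simple and equals
\[
\mu(\tau)=\arccos^2\bigl(f_+(\tau)/2\bigr)-E .
\]
Let $\psi_\tau$ be a corresponding unit eigenfunction, continuous in $\tau\in I$. All other eigenvalues of $\wD(\tau)$ are at least $\pi^2/4$. Hence, uniformly in $A$ and $\tau$,
\begin{equation}\label{eq:rankone}
\bigl\|(\wD(\tau)-E)^{-1}-\mu(\tau)^{-1}(\cdot,\psi_\tau)\psi_\tau\bigr\|\le C\qquad\text{whenever }\mu(\tau)\ne0 .
\end{equation}

The numbers $(\pi j)^2$, $j\ge1$, are eigenvalues of $\Delta(A)$, with eigenfunctions supported on a pair of rungs. If $A>0$, then $k_0>0$, and the bound $|f_\pm|\le2\cos k_0$ shows that the intervals
\begin{equation}\label{eq:gaps}
\bigl((\pi j-k_0)^2,(\pi j)^2\bigr),\qquad j\ge1,
\end{equation}
are free of spectrum.

\section{Analysis of the lowest band for all magnetic potentials}\label{sec:band}

The critical value $A_c\in(0,\pi/2)$ is defined by $\cos A_c=\sin^2A_c$. At this value $s^2(1+s^2)=1$. Let $\kappa=k_0/\sin k_0$; here and below removable singularities are filled in by continuity. For $0\le A\le A_c$ put
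\begin{equation}\label{eq:sub}
\tau_0=0,\quad\alpha=\frac\kappa2(\cos A-s^2),\quad\chi=\frac16+\frac{s^2}2,\quad
\beta=\frac{\kappa s^2(1+s^2)}8+\Bigl(\chi-\frac1{12}\Bigr)\alpha .
\end{equation}
For $A_c\le A\le\pi/2$ put
\begin{equation}\label{eq:super}
\begin{gathered}
\tau_0=\arccos\bigl(\sqrt{1+s^2}\,\cot A\bigr)\in[0,\pi/2],\qquad\alpha=0,\\
\chi=\frac{1-\tau_0\cot\tau_0}{2\tau_0^2}+\frac{\sin\tau_0\cos\tau_0}{2\tau_0(1+s^2)},\qquad
\beta=\frac{\kappa\sin^2\tau_0}{8\tau_0^2\,s\sqrt{1+s^2}} .
\end{gathered}
\end{equation}
The two definitions agree at $A_c$. The functions $\beta$ and $\chi$ are continuous and positive on $[0,\pi/2]$, and $\alpha\asymp(A_c-A)_+$. All constants in this section are independent of $A$. Set
\begin{equation}\label{eq:p}
w=\tau^2-\tau_0^2,\qquad p(\tau)=\alpha\tau^2+\beta(\tau^2-\tau_0^2)^2 .
\end{equation}
Since $\alpha\tau_0=0$, we have $p=\alpha w+\beta w^2$ and $\alpha w=\alpha|w|$.

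\begin{lemma}\label{lem:band}
For $|\tau|\le\pi$ one has $\mu\asymp p$ and, away from the zeros of $p$,
\[
\Bigl|\frac1{\mu}-\frac{1+\chi w}{p}\Bigr|\le C .
\]
At $A=A_c$ one has $\mu(\tau)=\beta\tau^4-\beta\chi\tau^6+O(\tau^8)$.
\end{lemma}
\begin{proof}
Let $\phi=\kappa(\max f_+-f_+)$. The entire function $\lambda\mapsto2\cos\sqrt\lambda$ has a negative derivative on $[0,\pi^2/4]$, equal to $-1/\kappa$ at $E$. Hence $\mu\asymp\phi$ and $\mu=\phi+O(\phi^2)$, so that $1/\mu-1/\phi$ is bounded. All the assertions will therefore follow from
\begin{equation}\label{eq:phi}
\phi\asymp p,\qquad(1+\chi w)\phi-p=O(p^2).
\end{equation}
Write $f_+=F(t)$, where $t=\cos\tau$ and $F(t)=t\cos A+R$ with $R=\sqrt{1+s^2-s^2t^2}\in[1,\sqrt2]$. Then
\[
F'=\cos A-\frac{s^2t}{R},\qquad F''=-\frac{s^2(1+s^2)}{R^3},\qquad F'''=-\frac{3s^4(1+s^2)t}{R^5}.
\]

1) \emph{The case $A\le A_c$.} The function $F$ is concave and $F'(1)=2\alpha/\kappa\ge0$, so its maximum on $[-1,1]$ is at $t=1$. Since $1-t\asymp w$ and $-F''\asymp s^2$, we get $\phi\asymp\alpha w+s^2w^2$. As $w$ is bounded and $\alpha+s^2\ge c$, this gives $\phi\asymp\alpha w+w^2\asymp p$. Let $\beta_0=\kappa s^2(1+s^2)/8$. Taylor's formula and $1-t=w/2-w^2/24+O(w^3)$ yield
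\begin{align*}
\phi&=2\alpha(1-t)+4\beta_0(1-t)^2-4\beta_0s^2(1-t)^3+O(w^4)\\
&=\alpha w+\Bigl(\beta_0-\frac\alpha{12}\Bigr)w^2-\beta_0\chi w^3+O(\alpha w^3+w^4).
\end{align*}
Thus $(1+\chi w)\phi-p=O(\alpha w^3+w^4)=O(p^2)$.

2) \emph{The case $A\ge A_c$.} At $t_0=\cos\tau_0$ the radical equals $R_0=s\sqrt{1+s^2}$, and
\[
F'(t_0)=0,\qquad F''(t_0)=-\frac1{R_0},\qquad F'''(t_0)=-\frac{3t_0}{(1+s^2)R_0}.
\]
Now $-F''\asymp1$, so $\phi\asymp(t-t_0)^2$. Since $\tau_0\le\pi/2$, we also have
$|t-t_0|=2|\sin\frac{\tau+\tau_0}2\sin\frac{\tau-\tau_0}2|\asymp|w|$. Hence $\phi\asymp p$. Expanding $F$ at $t_0$, and the entire function $\cos\sqrt{\tau_0^2+w}$ at $w=0$, we find
\begin{gather*}
\phi=\frac{\kappa(t-t_0)^2}{2R_0}\Bigl(1+\frac{t_0(t-t_0)}{1+s^2}+O(w^2)\Bigr),\\
t-t_0=-\frac{\sin\tau_0}{2\tau_0}\,w\Bigl(1-\frac{1-\tau_0\cot\tau_0}{4\tau_0^2}\,w+O(w^2)\Bigr).
\end{gather*}
Therefore $\phi=\beta w^2(1-\chi w+O(w^2))$, and \eqref{eq:phi} follows.
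\end{proof}

It remains to realise the rational function $(1+\chi w)/p$ by a symbol. The formulae \eqref{eq:sub} and \eqref{eq:super} give, respectively,
\begin{equation}\label{eq:signs}
\begin{gathered}
2\beta-\chi\alpha=\frac{\kappa s^2(1+s^2)}4+\frac{s^2\alpha}2\ge0,\\
1-2\chi\tau_0^2=\tau_0\cot\tau_0\Bigl(1-\frac{\sin^2\tau_0}{1+s^2}\Bigr)\ge0 .
\end{gathered}
\end{equation}
In the opposite range of $A$ each left-hand side is trivially positive. Hence the numbers
\[
a=\Bigl(\frac2\chi-\frac\alpha\beta\Bigr)^{1/2},\qquad
m=\bigl(\chi^{-2}-a^2\tau_0^2\bigr)^{1/2}=\frac{(1-2\chi\tau_0^2)^{1/2}}{\chi}
\]
are real for all $A$. Define
\begin{equation}\label{eq:P2}
P_2(\tau)=\frac{2\beta}\chi\begin{pmatrix}w+\chi^{-1}+a\tau&-m\\-m&w+\chi^{-1}-a\tau\end{pmatrix},\qquad
p_8=(1-\chi w+\chi^2w^2)\,p .
\end{equation}
Let $J_1(\tau):\C\to\fH$ send $1$ to $\psi_\tau$. Let $J_2(\tau):\C^2\to\fH$ be a measurable family of isometries sending a lowest unit eigenvector of $P_2(\tau)$ to $\psi_\tau$.

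\begin{lemma}\label{lem:symbols}
The symbols $p_8$ and $P_2$ are non-negative on $\R$. The pairs $(p_8,J_1)$ and $(P_2,J_2)$ satisfy \eqref{eq:goal} with $C_0$ independent of $A$.
\end{lemma}
\begin{proof}
We have $p_8\ge\frac34p\ge\frac34\beta w^2$, and $w\ge3\pi^2/4$ outside $I$. On $I$ the difference
\[
\frac{1+\chi w}p-\frac1{p_8}=\frac{\chi^3w^3}{p_8}
\]
is bounded. The claim for $p_8$ thus follows from \eqref{eq:rankone} and Lemma \ref{lem:band}.

The determinant of the matrix in \eqref{eq:P2} equals $w^2+(2/\chi-a^2)w=p/\beta\ge0$. Half of its trace equals $w+\chi^{-1}$, which is at least $(2\chi)^{-1}$ by \eqref{eq:signs}. So the eigenvalues $\lambda_-\le\lambda_+$ of $P_2(\tau)$ satisfy
\[
\lambda_-\ge0,\qquad\lambda_+\ge\frac\beta{\chi^2},\qquad\frac1{\lambda_-}+\frac1{\lambda_+}=\frac{\tr P_2}{\det P_2}=\frac{1+\chi w}p .
\]
The last expression is bounded outside $I$. On $I$, Lemma \ref{lem:band} shows that $1/\mu-1/\lambda_-$ is bounded, and \eqref{eq:rankone} completes the proof.
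\end{proof}

\section{Lower bounds}\label{sec:lower}

We continue to work on $\cG_1$ and fix $A_1\in(0,A_c)$. The competing approximations in this section may depend on $\e$, $z$ and $A$ in any way. We shall use the fact that the Hausdorff distance between the spectra of two bounded normal operators does not exceed the norm of their difference. Put
\[
\omega(\e,A)=\frac{\e^2}{\e+(A_c-A)_+}.
\]

\begin{proposition}\label{prop:all}
Let $A_1\le A\le\pi/2$. For every symbol $P$ of size $N$ and every unitary $\Phi$, equivariant or not, one has $r_\e(P,\Phi)\ge c\e^2$, where $c$ depends only on $N$, $A_1$ and $K$.
\end{proposition}
\begin{proof}
The spectrum $\Sigma'$ of $P(D)$ is a union of $N$ intervals, the closures of the ranges of the ordered eigenvalues of $P$. The spectrum $\Sigma$ of $\Delta(A)-E$ contains the $N+1$ points $(\pi j)^2-E$, $1\le j\le N+1$. By \eqref{eq:gaps}, they are separated by $N$ points whose distance from $\Sigma$ is at least some $c_1=c_1(A_1)>0$. Either one of the separating points lies in $\Sigma'$, or one of the $N+1$ intervals into which they divide $\R$ does not meet $\Sigma'$. In both cases one of the two spectra contains a point $\lambda$, $|\lambda|\le\pi^2(N+1)^2$, at distance at least $c_1$ from the other. By \eqref{eq:g}, $|g(\lambda)-g(\lambda')|\ge c\e^2$ for all $\lambda'$ in that other spectrum.
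\end{proof}

\begin{proposition}\label{prop:scalar}
Let $A_1\le A\le A_c$. For every scalar symbol $q$ of degree at most seven and every equivariant $\Phi$ one has $r_\e(q,\Phi)\ge c\,\omega(\e,A)$, where $c$ depends only on $A_1$ and $K$.
\end{proposition}
\begin{proof}
Put $l=(\e+A_c-A)^{1/2}$, so that $\omega=\e^2l^{-2}$ and $\e^2\le l^4$. Write $r_\e=\gamma\omega$. By Proposition \ref{prop:all}, $\gamma>0$ and it suffices to consider small $l$. We may also assume $\gamma\le1$.

For $|\tau|\le l$, Lemma \ref{lem:band} gives $\mu(\tau)\le Cl^4$. Hence $|g(\mu(\tau))|\ge c\e^2l^{-4}\ge4\omega$. By \eqref{eq:fibre}, for almost every such $\tau$ there is $n\in\Z$ with $|g(q(\tau+2\pi n))-g(\mu(\tau))|\le2\gamma\omega$. Since $\lambda-\lambda'=\e^2\bigl(1/g(\lambda)-1/g(\lambda')\bigr)$, it follows that
\begin{equation}\label{eq:close}
|q(\tau+2\pi n)-\mu(\tau)|\le C\gamma l^6 .
\end{equation}
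In particular, $|q(\tau+2\pi n)|<C_1l^4$ for some constant $C_1\ge1$.

For $2<|\tau|<\pi$ we have $\|g(\wD(\tau)-E)\|\le C\e^2$. By \eqref{eq:fibre} and continuity, $|g(q)|\le C\omega$ at all odd multiples of $\pi$. At these points therefore $|q|\ge cl^2-\e^2>C_1l^4$. Thus, for each $n$ occurring in \eqref{eq:close}, the interval $(2\pi n-\pi,2\pi n+\pi)$ contains a root of the non-zero polynomial $q^2-C_1^2l^8$. There are at most $14$ such $n$, and one of them serves for all $\tau$ in a set of measure at least $l/7$. Choose seven points of this set at mutual distances at least $l/100$. By \eqref{eq:close}, the sixth divided differences of $q(\cdot+2\pi n)$ and of $\mu$ at these points differ by at most $C\gamma$.

The polynomial $q$ is bounded below. Otherwise it would take the value $-2C_1l^4$, whose image under $g$ lies at distance at least $c\e^2l^{-4}>\omega$ from $g([0,\infty))$, contradicting $r_\e\le\omega$. Hence $\deg q\le6$, and the sixth divided difference of $q$, which is its coefficient at $\tau^6$, is non-negative.

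The sixth divided difference of $\mu$ equals $\mu^{(6)}(\xi)/6!$ for some $|\xi|\le l$. The function $\mu+E$ is smooth in $(\tau,A)$, so by Lemma \ref{lem:band} this number tends to $-\beta(A_c)\chi(A_c)<0$ as $l\to0$. Therefore $\gamma\ge c$.
\end{proof}

The last bound concerns the number of terms in a two-scale ansatz.

\begin{proposition}\label{prop:profiles}
Let $A=A_c$, $1\le N\le3$ and $\varphi_1,\dots,\varphi_N\in\fH$. Let $B$ be a bounded operator in $L^2(\cG_1)$ whose range consists of functions of the form $\sum_j\varphi_j\,u_j(h)$, with $u_j\in L^2(\R)$ and $\hat u_j=0$ outside $I$. Then $\|g(\Delta(A)-E)-B\|\ge c\e^{N/2}$ for $\e\le\e_0$, where $c$ and $\e_0$ depend only on $K$.
\end{proposition}
\begin{proof}
The Gelfand transforms of these functions take values in $V={\rm span}\{\varphi_j\}$. Project onto $V^\perp$ in each fibre, and note that $|g(\mu(\tau))|\ge c$ for $|\tau|\le3\sqrt\e$. This gives
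\[
\|g(\Delta(A)-E)-B\|\ge c\sup_{|\tau|\le3\sqrt\e}\dist(\psi_\tau,V).
\]
At the cost of changing $c$, renormalise $\psi_\tau$ to equal $1$ at the vertex of the rail carrying the potential $A$. Then $\psi_\tau$ is analytic in $\tau$, and on that rail
\[
\psi_\tau(x)=e^{-i(\tau+A)x}\,\frac{\sin k(1-x)+e^{i(\tau+A)}\sin kx}{\sin k},\qquad 0\le x\le1,\quad k=k_0+O(\tau^4).
\]
A linear relation among the derivatives $\partial_\tau^j\psi_\tau|_{\tau=0}$, $0\le j\le3$, would give a non-zero polynomial $Q$ with $Q(x)\sin k_0(1-x)+e^{iA}Q(x-1)\sin k_0x\equiv0$. Such a $Q$ would vanish at all the points $\pi n/k_0$, $n\in\Z$, which is impossible.

The derivatives with $0\le j\le N$ are thus $N+1$ fixed independent vectors. As $\dim V\le N$, one of them lies at distance at least $c$ from $V$, with $c$ independent of $V$. Replacing this derivative by the difference quotient with step $\sqrt\e$, we obtain
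\[
c\le C\sqrt\e+C\e^{-N/2}\max_{0\le j\le N}\dist(\psi_{j\sqrt\e},V),
\]
and the claim follows.
\end{proof}

\section{Homogenisation of tubular structures}\label{sec:hom}

We can now state the main results. Recall that $r_\e(P,\Phi)$ is the norm-resolvent error \eqref{eq:r} of the effective operator $\e^{-2}P(\e D)$. The operators $\mathcal A_\e$ and $\mathcal B_\e$ of the Introduction correspond to the symbols $p$ and $P_2$.

\begin{theorem}\label{thm:model}
Consider the graph $\cG_1$ with $0\le A\le\pi/2$, and let $E$ be the lower edge of the spectrum of $\Delta(A)$. Let $p$, $p_8$ and $P_2$ be given by \eqref{eq:p} and \eqref{eq:P2}. Then, for all $0<\e\le1$ and $z\in K$,
\[
r_\e(p,\Phi_{J_1})\le\frac{C\e^2}{\e+(A_c-A)_+},\qquad
r_\e(p_8,\Phi_{J_1})\le C\e^2,\qquad r_\e(P_2,\Phi_{J_2})\le C\e^2,
\]
where $C$ depends only on $K$.

For $A\ge A_1>0$ all three estimates are two-sided, with lower constants depending also on $A_1$. In this range no symbol of fixed size, with any unitary, gives an error of smaller order than $\e^2$. For $A_1\le A\le A_c$ no scalar symbol of degree less than eight, with any equivariant unitary, gives an error of smaller order than $p$ does.
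\end{theorem}
\begin{proof}
The upper bounds for $p_8$ and $P_2$ follow from Lemmas \ref{lem:reduce} and \ref{lem:symbols}. By the triangle inequality,
\[
r_\e(p,\Phi_{J_1})=\sup_{\tau\in\R}|g(p)-g(p_8)|+O(\e^2).
\]
Outside $I$ both $g(p)$ and $g(p_8)$ are $O(\e^2)$. On $I$ we have $p_8\asymp p$, and \eqref{eq:g} gives
\begin{equation}\label{eq:pp8}
|g(p)-g(p_8)|\asymp\frac{\e^2p\,|w|\,|1-\chi w|}{(p+\e^2)^2}.
\end{equation}
Since $p+\e^2\ge(\alpha+2\sqrt\beta\,\e)|w|$, the right-hand side is at most $C\e^2/(\alpha+\e)\le C\omega(\e,A)$. As $\e^2\le C\omega$, the upper bound for $p$ is proved.

For small $\e$, the value of \eqref{eq:pp8} at the point where $w=\e$ is at least $c\omega$. Hence $r_\e(p,\Phi_{J_1})\ge c\omega-C\e^2$. After increasing $C$, this holds for all $\e\le1$. If $A\ge A_1$, Proposition \ref{prop:all} gives $\e^2\le Cr_\e(p,\Phi_{J_1})$, and so $\omega\le Cr_\e(p,\Phi_{J_1})$. The remaining assertions are Propositions \ref{prop:all} and \ref{prop:scalar}.
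\end{proof}

\begin{theorem}\label{thm:general}
Let $\cG$ be a tubular graph of width $\nu$, let $A\in L^\infty$ be a real periodic potential, and let $E\in\R$.
\begin{enumerate}
\item[(i)] If $E$ is not an eigenvalue of $\Delta(A)$, then there are a symbol $P$ of degree at most one and size $N\le2\nu$, and an equivariant unitary $\Phi$, both independent of $\e$ and $z$, such that
\begin{equation}\label{eq:main}
r_\e(P,\Phi)\le C_*\frac{|z|^2}{(\im z)^2}\,\e^2\qquad\text{for all }\e>0,\ z\in\C\setminus\R .
\end{equation}
For suitable $h$ and $I$, the operator $\Phi^*$ has the two-scale form \eqref{eq:twoscale}, and $\|P(\tau)^{-1}\|\le C_*$ outside $I$.
\item[(ii)] If in addition $E=\inf\sigma(\Delta(A))$, then $h$ may be prescribed arbitrarily, and $P$ may instead be taken quadratic and non-negative, with a positive definite leading coefficient.
\item[(iii)] In {\rm(i)} and {\rm(ii)} one constant $C_*$ serves for any compact subset of $L^\infty\times\R$ consisting of pairs $(A,E)$ that satisfy the respective hypotheses.
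\item[(iv)] If $E$ is an eigenvalue of $\Delta(A)$, then $\liminf_{\e\to0}r_\e(P,\Phi)\ge1/|z|$ for every fixed symbol $P$ and all equivariant unitaries $\Phi$, which may depend on $\e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertions (i) and (ii) follow from Lemmas \ref{lem:first} and \ref{lem:second} combined with Lemma \ref{lem:reduce}, whose proof is valid for all $\e>0$ and all non-real $z$. The constants in these lemmas are uniform on a neighbourhood of each pair, so a finite covering gives (iii).

To prove (iv), fix a sequence $\e_j\to0$. The polynomial $\det P$ either vanishes identically or has finitely many zeros. Hence, for almost every $\tau$, the kernel of $\widetilde P(\tau)$ is either infinite-dimensional or trivial. Choose such a $\tau$ at which, moreover, $E$ is an eigenvalue of $\wD(\tau)$ and the fibre norm in \eqref{eq:fibre} is at most $r_{\e_j}$ for all $j$. Zero then lies either in the essential spectrum or in the resolvent set of $\widetilde P(\tau)$. In the first case $g(\widetilde P(\tau))$ has essential norm at least $|g(0)|=1/|z|$, whereas $g(\wD(\tau)-E)$ is compact. In the second case $\|g(\widetilde P(\tau))\|\to0$, whereas $\|g(\wD(\tau)-E)\|\ge1/|z|$. Either way $\liminf_j r_{\e_j}\ge1/|z|$.
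\end{proof}

\begin{remark}
1. A comparison with the arXiv text of \cite[Theorem 9.1]{KR} requires two adjustments of normalisation. The effective resolvent is written there as $(\mathcal A_\pm-2\kappa_0^{-2}z)^{-1}$, with $\kappa_0^2\approx1.27$. At $z=i$ its norm is $\kappa_0^2/2$, while the true resolvent has norm $1$, so one must read $\kappa_0^2=2$. Also, the fibre symbol $\tau^4/\e^2$ derived there corresponds to $\e^2d^4/dx^4$.

With these readings, the symbol of \cite{KR} for small $\delta\le0$ is $p\,(1+O(\delta))$. By Theorem \ref{thm:model} and \eqref{eq:g} its error is $O(\e^2/(\e+|\delta|)+|\delta|)$. For small $\delta>0$ their symbol is $\kappa\tau^4/8$. Since $\beta=\kappa/8+O(\delta)$, $\tau_0^2=O(\delta)$ and $|\partial_wg(\beta w^2)|\le C/\e$, its error is $O(\e+\delta/\e)$. Thus Theorem \ref{thm:model} also improves \eqref{eq:KR} for the operators of \cite{KR} themselves.

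2. For $A>A_c$ the symbol $p$ has two wells, at $\pm\tau_0$. This is how a scalar operator remains available in the supercritical phase, contrary to the third remark after \cite[Theorem 9.1]{KR}. The matrix model anticipated there is provided by $P_2$. Its lower branch is $\beta\chi^{-2}(\sqrt{1+2\chi w}-1)^2$, which decreases for $0<\tau<\tau_0$. The predicted regime of negative group velocity is therefore present.

3. The lower edge for $\cG_1$ is never an eigenvalue of $\Delta(A)$, nor of $\wD(-\pi)$ when $0\le A\le\pi/2$. So Theorem \ref{thm:general}(ii) applies with the $h$ and $I$ of Section \ref{sec:model}, uniformly in $A$. Discarding the frequencies outside $I$, we get a two-scale ansatz with at most four terms and error $O(\e^2)$. By Proposition \ref{prop:profiles}, three terms do not suffice at $A=A_c$. The bound $N\le2\nu$ in (ii) is thus attained.

4. Theorem \ref{thm:general} covers internal edges, interior points of bands, band crossings, closing gaps and degeneracies of any order. Its proof uses the fact that the quasimomentum is a single complex variable, and it gives no information on graphs which are periodic in several directions.
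\end{remark}

\end{document}
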